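# A Plymen theorem and a Kuiper theorem for stringor bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristel, Ludewig and Waldorf proved that the Stolz–Teichner stringor bundle is the 2-Hilbert bundle associated with a string structure. We upgrade this isomorphism to a classification. The stringor bundle carries a canonical *marking*, the analogue of Clifford multiplication, and the associated bundle construction is an equivalence between string structures and marked 2-Hilbert bundles. The marking cannot be dropped: without it, every stringor bundle is trivial. We extend the equivalence from Spin(d) to every Lie group G and every class in H³(G,𝕋). To do so, we show that every Borel 3-cocycle of every second countable locally compact group is the obstruction of a G-kernel on the hyperfinite II₁ factor.

## 1. Introduction

Let $R$ and $R_\infty$ be the hyperfinite factors of types II₁ and III₁. Factors have separable predual. The group $U(A)$ carries the strong topology and $\operatorname{Aut}(A)$ the u-topology. Topological groups and paracompact spaces are Hausdorff, and Lie groups are second countable.

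### Previous results

Let $M$ be a connected spin manifold of dimension $d\ge5$, with a fixed frame $\hat x\in\mathrm{Spin}(M)$. A fusive loop-spin structure $L$ determines a string structure $\mathcal Q_L$ and a Stolz–Teichner stringor bundle $\mathscr S(L)$. The main theorem of [KLW] is a canonical isomorphism of 2-Hilbert bundles
$$\mathcal Q_L\times_{\mathrm{String}(d)}R_\infty\;\cong\;\mathscr S(L),\tag{1}$$
where the left side uses the stringor representation of [KLW2].

Ludewig [Lu] proved that a loop space spinor bundle with fusion product exists if and only if $M$ is string. Waldorf [Wa] and Kottke–Melrose [KM] matched string structures with suitably enhanced loop-spin structures. These results do not determine the isomorphism class of $\mathscr S(L)$, nor whether $\mathcal Q_L$ can be recovered from it.

For other groups $G$, the related results concern Sutherland's obstruction [Su] of a $G$-kernel $G\to\operatorname{Out}(A)$, which lies in Borel cohomology $H^3(G,\mathbb T)$. Every class is realized on $R$ if $G$ is discrete (Jones [Jo]) or compact (Wassermann; see [Ni, §2.1]). Nishihara [Ni] realized all classes of compact groups on full factors, and obtained Polish string groups for compact simple simply connected $G$. For those groups, Bischoff–Karmakar [BK] computed the obstructions of the loop group kernels on $R_\infty$.

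### Definitions

A **circle extension** of a topological group $G$ is a topological crossed module $\mathcal G=(t:H\to K)$ with an exact sequence of continuous homomorphisms
$$1\to\mathbb T\to H\xrightarrow{t}K\xrightarrow{q}G\to1.$$
We require that $K$ act trivially on $\mathbb T$, and that $q$ and $t:H\to\ker q$ have continuous local sections.

A **stringor representation** of $\mathcal G$ on a factor $A$ is a continuous morphism of crossed modules
$$\rho=(\rho_0,\rho_1):\mathcal G\to\mathcal U(A)=(\operatorname{Ad}:U(A)\to\operatorname{Aut}A)$$
whose restriction to $\mathbb T$ is $z\mapsto z$ or $z\mapsto z^{-1}$. It is *faithful* if $G\to\operatorname{Out}(A)$ is injective. The 2-group $\mathrm{String}(d)$ is a circle extension of $\mathrm{Spin}(d)$. Its representation in [KLW2] is a stringor representation, since the central circle consists of the scalar implementers on Fock space.

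We write $\underline G,\underline P,\dots$ for sheaves of continuous maps or sections, and $\underline A$ for the trivial 2-Hilbert bundle with fibre $A$. For $\mathscr V$ locally isomorphic to $\underline A$, let $\operatorname{Fr}(\mathscr V)$ be the sheafification of
$$U\mapsto\{\text{isomorphisms }\underline A\to\mathscr V|_U\}/\text{2-isomorphism}.$$
This is a right torsor over the sheaf of groups $\mathcal O=\operatorname{Fr}(\underline A)$. A stringor representation induces a homomorphism $\kappa:\underline G\to\mathcal O$; see §2.

Let $P$ be a principal $G$-bundle. A **$P$-marking** of $\mathscr V$ is a $\kappa$-equivariant map of sheaves $m:\underline P\to\operatorname{Fr}(\mathscr V)$. Marked bundles, marking-preserving isomorphisms and unitary 2-morphisms form a 2-groupoid $\mathrm{Mark}_\rho(P)$. This definition involves only $P$ and $\kappa$, and no lift of $P$.

To explain the definition, consider even-dimensional spin geometry. An isomorphism $\mathbb Cl(TM)\cong\operatorname{End}(S)$ is the same as an equivariant map from the frames of $M$ to the unitary frames of $S$ modulo $\mathbb T$. Plymen [Pl] identified such modules $S$ with spin$^c$ structures. A marking is the same datum one categorical level higher.

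Finally, $\mathrm{Str}_{\mathcal G}(P)$ denotes the 2-groupoid of continuous lifts of $P$ to a $\mathcal G$-bundle gerbe. For $P=\mathrm{Spin}(M)$ and $\mathcal G=\mathrm{String}(d)$, these are the string structures on $M$.

### New results

**Theorem 1.** Let $M$ be as above, and take markings with respect to $\mathrm{Spin}(M)$.

1. Each $\mathscr S(L)$ has a canonical marking, and (1) is an isomorphism of marked bundles.
2. The construction $\mathcal Q\mapsto\mathcal Q\times_{\mathrm{String}(d)}R_\infty$ is an equivalence from string structures to marked 2-Hilbert bundles. In particular, $\mathcal Q\times_{\mathrm{String}(d)}R_\infty\cong\mathscr S(L)$ as marked bundles if and only if $\mathcal Q\cong\mathcal Q_L$.
3. Every marked bundle is isomorphic to some $\mathscr S(L)$. Marked bundles exist if and only if $\frac12p_1(M)=0$, and their isomorphism classes then form a torsor over $H^3(M;\mathbb Z)$.
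4. As an unmarked 2-Hilbert bundle, every $\mathscr S(L)$ is trivial.

For example, $S^3\times S^2$ has infinitely many non-isomorphic marked stringor bundles, and all of them are isomorphic in the sense of [KLW]. Theorem 1 follows from the next two results.

**Theorem 2.** Let $\rho$ be a stringor representation of a circle extension $\mathcal G$ of $G$, and let $P$ be a principal $G$-bundle over any topological space. The associated bundle construction lifts to an equivalence $\mathrm{Str}_{\mathcal G}(P)\simeq\mathrm{Mark}_\rho(P)$.

**Theorem 3.** Let $A$ be a type III factor. Over a paracompact space, every 2-Hilbert bundle locally isomorphic to $\underline A$ is isomorphic to an ordinary von Neumann algebra bundle with fibre $A$. If $A=R_\infty$, it is trivial.

The representations needed in Theorem 2 exist for all Lie groups. Call a circle extension *Polish* if $H$ and $K$ are Polish. It then has a class in $H^3(G,\mathbb T)$ (§7) and a level in $H^4(BG;\mathbb Z)$ (§3).

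**Theorem 4.** Let $G$ be a Lie group, not necessarily compact or connected.

1. Every class in $H^3(G,\mathbb T)$ is the class of a Polish circle extension with a faithful stringor representation on $R_\infty$. If $G$ is compact, every level occurs in this way.
2. Every Polish circle extension $\mathcal G$ of $G$ receives a morphism $\mathcal G'\to\mathcal G$ of circle extensions, equal to the identity on $\mathbb T$ and $G$, such that $\mathcal G'$ has a faithful stringor representation $\rho$ on $R_\infty$. Moreover, $\mathrm{Str}_{\mathcal G}(P)\simeq\mathrm{Mark}_\rho(P)$ for all $P$.

The main input extends the theorems of Jones and Wassermann to all second countable locally compact groups.

**Theorem 5.** Let $G$ be a second countable locally compact group and $\omega:G^3\to\mathbb T$ a Borel 3-cocycle. Let $A$ be a factor with $A\cong A\bar\otimes R$, for example $R$ or $R_\infty$. There are Borel maps $\alpha:G\to\operatorname{Aut}A$ and $u:G^2\to U(A)$ such that $\alpha_g$ is outer for $g\ne1$ and, for all $g,h,k$,
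$$\alpha_g\alpha_h=\operatorname{Ad}u(g,h)\,\alpha_{gh},\qquad \alpha_g(u(h,k))\,u(g,hk)=\omega(g,h,k)\,u(g,h)\,u(gh,k).\tag{2}$$

Theorem 2 is a descent argument, and $\operatorname{Fr}(\mathscr V)$ is a version of the band of a gerbe [Bre]. Douglas–Henriques [DH] proposed a related description of string structures by defects between conformal nets. The last step of Theorem 3 is Ozawa's theorem that $\operatorname{Aut}(R_\infty)$ is contractible [Oz]. Theorem 5 combines Wassermann's Bernoulli crossed product with a Poisson construction that removes compactness. All 2-Hilbert bundles are continuous, as in (1); we make no claim about smooth refinements or connections.

## 2. The framework

We use the following facts from [KLW, §3 and Appendix A].

**(F1)** $\mathcal G$-bundle gerbes form a 2-stack, and each is locally isomorphic to the trivial gerbe $\mathcal I$. The automorphisms of $\mathcal I$ are the principal $\mathcal G$-bundles, that is, principal $H$-bundles with an anchor map to $K$. Locally these have the form $I_k$, the trivial bundle with continuous anchor $k:U\to K$. We have $I_k\otimes I_{k'}\cong I_{kk'}$. A morphism $I_k\to I_{k'}$ is a continuous map $h:U\to H$ with $k'=t(h)k$.

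**(F2)** 2-Hilbert bundles form a 2-stack. The automorphisms of $\underline A$ are the invertible (right implementing) $\underline A$-$\underline A$-bimodule bundles, and the 2-morphisms are strongly continuous unitary intertwiners. A continuous map $\theta:U\to\operatorname{Aut}A$ gives the bimodule bundle $L_\theta=U\times L^2(A)$, with right action twisted by $\theta$.

**(F3)** The associated bundle construction $F=(-)\times_{\mathcal G}A$ is a morphism of 2-stacks. It sends $\mathcal I$ to $\underline A$, sends $I_k$ to $L_{\rho_0(k)}$, and sends $h$ to right multiplication by $\rho_1(h)^*$.

Define $\operatorname{Fr}(\mathcal Q)$ for a gerbe as for a 2-Hilbert bundle, with $\mathcal I$ in place of $\underline A$. By (F1) and the existence of local sections,
$$\operatorname{Fr}(\mathcal I)=\underline K/t(\underline H)=\underline G.$$
Thus $\operatorname{Fr}(\mathcal Q)$ is the sheaf of sections of the principal $G$-bundle underlying $\mathcal Q$. An object of $\mathrm{Str}_{\mathcal G}(P)$ is a gerbe $\mathcal Q$ together with a $\underline G$-equivariant map $\underline P\to\operatorname{Fr}(\mathcal Q)$.

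The morphism $F$ induces $\kappa:\underline G\to\mathcal O$, given locally by $q(k)\mapsto[L_{\rho_0(k)}]$. It also induces $\kappa$-equivariant maps $\operatorname{Fr}(\mathcal Q)\to\operatorname{Fr}(F\mathcal Q)$. Composing with these defines
$$F:\mathrm{Str}_{\mathcal G}(P)\to\mathrm{Mark}_\rho(P).$$

## 3. Proof of Theorem 2

A stack of 2-groupoids on $X$ is a *2-gerbe* if:

- (a) objects exist locally;
- (b) any two objects are locally isomorphic;
- (c) any two parallel 1-morphisms are locally 2-isomorphic.

**Lemma 6.** Let $F:\mathcal C\to\mathcal D$ be a morphism of 2-gerbes. Suppose that locally there is an object $x$ for which $F:\underline{\operatorname{Aut}}(\mathrm{id}_x)\to\underline{\operatorname{Aut}}(\mathrm{id}_{Fx})$ is an isomorphism. Then $F$ is an equivalence.

*Proof.* Let $f,f'$ be parallel 1-morphisms. By (b) and (c), the map from the sheaf of 2-morphisms $f\Rightarrow f'$ to the sheaf of 2-morphisms $Ff\Rightarrow Ff'$ is locally isomorphic to the map in the hypothesis. Hence it is bijective.

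So $\operatorname{Hom}(y,y')\to\operatorname{Hom}(Fy,Fy')$ is a fully faithful morphism of stacks. It is locally essentially surjective, by (b) in $\mathcal C$ and (c) in $\mathcal D$. Hence it is an equivalence.

Finally, every object of $\mathcal D$ lies locally in the essential image of $F$. The resulting descent datum lifts through the equivalences just obtained, and it glues in $\mathcal C$. ∎

Both $U\mapsto\mathrm{Str}_{\mathcal G}(P|_U)$ and $U\mapsto\mathrm{Mark}_\rho(P|_U)$ are 2-stacks. Indeed, maps of sheaves glue, and invertibility and preservation of markings are local conditions. We check (a)–(c) for marked bundles, over an open set where $P$ has a section $p$.

(a) The bundle $\underline A$ with $m_p(pg)=\kappa(g)$ is marked.

(b) If $(\mathscr V,m)$ is marked, then $m(p)$ is locally represented by an isomorphism $\underline A\to\mathscr V$. By equivariance, this isomorphism carries $m_p$ to $m$.

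(c) An automorphism of $(\underline A,m_p)$ fixes $m_p(p)=1$. So its class in $\mathcal O$ is trivial, which means that it is locally 2-isomorphic to the identity.

The same arguments, with $\mathcal I$ and $\underline G$ in place of $\underline A$ and $\mathcal O$, apply to $\mathrm{Str}_{\mathcal G}(P)$.

By (F1), $\underline{\operatorname{Aut}}(\mathrm{id}_{\mathcal I})=\underline{\mathbb T}$. Since $A$ is a factor, the bimodule endomorphisms of $L^2(A)$ are scalars, so $\underline{\operatorname{Aut}}(\mathrm{id}_{\underline A})=\underline{\mathbb T}$. By (F3), the map between these sheaves is $z\mapsto z^{\mp1}$. Lemma 6 proves Theorem 2. ∎

**Obstruction theory.** We recall the standard classification of lifts [Bre, NW]. Let $X$ be paracompact, and let $g_{ij}$ be transition functions of $P$. After refining the cover, choose continuous $k_{ij}$ and $h_{ijk}$ with $q(k_{ij})=g_{ij}$ and $k_{ij}k_{jk}=t(h_{ijk})k_{ik}$. The equation
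$${}^{k_{ij}}h_{jkl}\;h_{ijl}=c_{ijkl}\,h_{ijk}h_{ikl}\tag{3}$$
defines a class $[c]\in\check H^3(X,\underline{\mathbb T})=\check H^4(X;\mathbb Z)$. A lift exists exactly when $[c]=0$. In that case, multiplying $h$ by $\mathbb T$-valued 2-cocycles makes the isomorphism classes of lifts a torsor over $\check H^2(X,\underline{\mathbb T})=\check H^3(X;\mathbb Z)$.

The **level** of $\mathcal G$ is the class $[c]$ of the universal bundle over a CW model of $BG$. By Theorem 2, the same classification holds for marked bundles.

## 4. Proof of Theorem 3

Let $A$ be a type III factor.

**Lemma 7.** For $\rho=\mathrm{id}_{\mathcal U(A)}$, the morphism $F$ is an equivalence from principal $\mathcal U(A)$-bundles to invertible $\underline A$-$\underline A$-bimodule bundles. In particular, $\mathcal O=\underline{\operatorname{Aut}A}/\operatorname{Ad}\underline{U(A)}$.

*Proof.* Both sides are stacks, so we may work locally.

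Every invertible $A$-$A$-bimodule is isomorphic to some $L^2(A)_\theta$ [KLW2, §2]. Hence an invertible bimodule bundle has local trivializations $v$, with values in $L^2(A)$, such that
$$v(a\xi b)=\phi_1(a)\,v(\xi)\,\theta(\phi_2(b))$$
for continuous maps $\phi_1,\phi_2:U\to\operatorname{Aut}A$. The canonical implementation $\phi\mapsto L^2(\phi)$ is continuous. So $L^2(\phi_1)^*v$ is an isomorphism onto $L_{\phi_1^{-1}\theta\phi_2}$.

A unitary intertwiner $L_\theta\to L_{\theta'}$ commutes with the left action. It is therefore right multiplication by $w^*$ for a unique continuous $w:U\to U(A)$. It respects the right actions exactly when $\theta'=\operatorname{Ad}(w)\theta$. By (F1), these are precisely the morphisms $I_\theta\to I_{\theta'}$. ∎

Now let $\mathscr V$ be locally isomorphic to $\underline A$ over a paracompact space $X$. Choose local trivializations, and refine the cover so that the transition bimodules have the form $L_{\theta_{ij}}$. By Lemma 7, $\mathscr V$ is described by continuous maps $\theta_{ij}:U_{ij}\to\operatorname{Aut}A$ and $u_{ijk}:U_{ijk}\to U(A)$ with
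$$\theta_{ij}\theta_{jk}=\operatorname{Ad}(u_{ijk})\theta_{ik},\qquad\theta_{ij}(u_{jkl})u_{ijl}=u_{ijk}u_{ikl}.\tag{4}$$
Continuous maps $W_{ij}:U_{ij}\to U(A)$ change this cocycle to the isomorphic cocycle
$$\big(\operatorname{Ad}(W_{ij})\theta_{ij},\ W_{ij}\theta_{ij}(W_{jk})u_{ijk}W_{ik}^*\big).$$
We will make the second component equal to $1$, by a Čech version of the stabilization trick for cocycle actions [Su].

Choose a locally finite partition of unity $(\varphi_l)$ with $\operatorname{supp}\varphi_l\subset U_l$, and totally order the index set. Let $e_l(x)\in B(L^2[0,1])$ be multiplication by the indicator function of
$$\Big[\sum_{n<l}\varphi_n(x),\ \sum_{n\le l}\varphi_n(x)\Big).$$
These projections are strongly continuous in $x$, mutually orthogonal, and sum to $1$. Also $e_l$ vanishes outside $\operatorname{supp}\varphi_l$. Hence
$$w_{ij}=\sum_l u_{ijl}^*\otimes e_l$$
is a continuous map from $U_{ij}$ to the unitaries of $A\bar\otimes B(L^2[0,1])$. By (4),
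$$w_{ij}\,(\theta_{ij}\otimes\mathrm{id})(w_{jk})\,(u_{ijk}\otimes1)=w_{ik}.\tag{5}$$

Choose isometries $s_1,s_2,\ldots\in A$ with $\sum s_ns_n^*=1$, and matrix units $E_{mn}$ of $B(L^2[0,1])$. Then $\Phi(a\otimes E_{mn})=s_mas_n^*$ defines an isomorphism $\Phi:A\bar\otimes B(L^2[0,1])\to A$.

Put $c_\theta=\sum_ns_n\theta(s_n)^*$. This unitary depends continuously on $\theta$, because $c_\theta^*s_n=\theta(s_n)$. Direct multiplication gives
$$c_\theta\,\theta(\Phi(y))=\Phi((\theta\otimes\mathrm{id})y)\,c_\theta,\qquad c_\theta\,\theta(c_{\theta'})=c_{\theta\theta'},\qquad c_{\operatorname{Ad}(u)\theta}\,u=\Phi(u\otimes1)\,c_\theta.$$
Set $W_{ij}=\Phi(w_{ij})c_{\theta_{ij}}$. These identities and (5) yield
$$\begin{aligned}W_{ij}\theta_{ij}(W_{jk})u_{ijk}&=\Phi\big(w_{ij}(\theta_{ij}\otimes\mathrm{id})(w_{jk})\big)\,c_{\theta_{ij}\theta_{jk}}u_{ijk}\\&=\Phi\big(w_{ij}(\theta_{ij}\otimes\mathrm{id})(w_{jk})(u_{ijk}\otimes1)\big)\,c_{\theta_{ik}}=W_{ik}.\end{aligned}$$
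So $\mathscr V$ is isomorphic to the algebra bundle with transition functions $\operatorname{Ad}(W_{ij})\theta_{ij}$.

If $A=R_\infty$, then $\operatorname{Aut}A$ is contractible [Oz]. A principal bundle with contractible structure group over a paracompact space is trivial [Do]. This proves Theorem 3. ∎

We will also need the Dixmier–Douady contraction of $U(A)$ [DD]. Identify $A$ with $A\bar\otimes B(L^2[0,1])$. For $0<r\le1$, let $V_r\in A$ be the isometry that rescales $L^2[0,1]$ onto $L^2[0,r]$. Then
$$C_r(w)=V_rwV_r^*+1-V_rV_r^*,\qquad C_0(w)=1\tag{6}$$
is a contraction of $U(A)$ that fixes $1$.

Together, Theorems 2 and 3 describe string structures without higher categories.

**Corollary 8.** Let $A=R_\infty$ and let $X$ be paracompact. Isomorphism classes in $\mathrm{Str}_{\mathcal G}(P)$ correspond bijectively to $\kappa$-equivariant maps $\underline P\to\mathcal O$, modulo left multiplication by $C(X,\operatorname{Aut}A)$.

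*Proof.* By Theorems 2 and 3, these classes are the markings of $\underline A$ modulo automorphisms of $\underline A$. By (6), principal $U(A)$-bundles over $X$ are trivial. So by Lemma 7, every automorphism of $\underline A$ is 2-isomorphic to $L_\theta$ for some $\theta\in C(X,\operatorname{Aut}A)$. ∎

For trivial $G$ this gives $C(X,\operatorname{Aut}A)\backslash\mathcal O(X)\cong\check H^3(X;\mathbb Z)$. This is a sheaf version of the expectation of Bartels, Douglas and Henriques that $\operatorname{Out}(R_\infty)$ is a $K(\mathbb Z,3)$; compare [He].

## 5. Proof of Theorem 1

Let $A=R_\infty$, and let $x\in M$ be the foot point of $\hat x$. Paths are parametrized by $[0,\pi]$, as in [KLW].

**Part 1.** The bundle $\mathscr S(L)$ is defined on the cover $P_xM\to M$. Its algebra bundle is
$$\mathcal A=P\mathrm{Spin}(M)\times_{P\mathrm{Spin}(d)}A.$$
Let $p$ be a local section of $\mathrm{Spin}(M)$. Locally, choose a continuous family of paths $\beta:U\to P_{\hat x}\mathrm{Spin}(M)$ ending at $p$. Its projection $\bar\beta$ is a section of $P_xM\to M$, and so gives an isomorphism $\bar\beta^*\mathcal A\to\mathscr S(L)|_U$. Precomposing with $a\mapsto[\beta,a]$ gives $f_\beta:\underline A\to\mathscr S(L)|_U$. We define
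$$m(p)=[f_\beta].$$

The gerbe $\mathcal Q_L$ is defined on the cover $P_{\hat x}\mathrm{Spin}(M)\to M$. So $\beta$ also gives a trivialization $\tau_\beta:\mathcal I\to\mathcal Q_L|_U$. By the formulas in [KLW, §4.1], the anchor $\gamma$ over a pair $(\beta_1,\beta_2)$ satisfies $\beta_1(\pi)=\beta_2(\pi)\gamma(\pi)$. Accordingly, $\mathcal Q_L$ is a lift of $\mathrm{Spin}(M)$ through the equivariant map $p\mapsto[\tau_\beta]$.

The isomorphism (1) is a refinement [KLW, §4.3]. Its map of covers is $\beta\mapsto\bar\beta$, and its map of algebra bundles is $(\beta,a)\mapsto[\beta,a]$. It therefore carries $F(\tau_\beta)$ to $f_\beta$, up to 2-isomorphism. Thus $m$ is the image of the marking of $F(\mathcal Q_L)$. This shows that $m$ is independent of $\beta$, that it is equivariant, and that (1) preserves markings.

**Part 2** follows from Theorem 2 and Part 1.

**Part 3.** Smooth string structures exist if and only if $\frac12p_1(M)=0$, and each is isomorphic to some $\mathcal Q_L$ ([Wa, Theorem A], [NW], [KLW, Appendix B]).

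The obstruction theory of §3 holds equally for smooth lifts. The inclusion of smooth into continuous $\mathbb T$-valued functions induces isomorphisms on $\check H^2$ and $\check H^3$, since both sides compute integral cohomology. So smooth and continuous lifts exist simultaneously. The forgetful map on isomorphism classes is then an equivariant map of $H^3(M;\mathbb Z)$-torsors, hence a bijection. Now apply Parts 1 and 2.

**Part 4** follows from Theorem 3. ∎

## 6. Proof of Theorem 5

Write $\mathbb T=\mathbb R/\mathbb Z$ additively for cochains, and put $\mathrm e(r)=\exp(2\pi ir)$. A *$G$-space* is a standard Borel space with a Borel action of $G$ and an invariant probability measure.

For a $G$-space $X$, let $C^n(X)$ be the group of Borel maps $c:X\times G^{n+1}\to\mathbb T$ that are invariant under the diagonal left action. Let $\delta$ be the simplicial coboundary in the $G$-variables. All cochain identities below hold everywhere.

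**Lemma 9.** Let $n\ge1$, and let $c\in C^n(X)$ satisfy $\delta c=0$. There are a standard probability space $Z$, not a single atom, and a Borel action
$$g(x,z)=(gx,\tau(g,x)z)$$
on $X\times Z$ such that every $\tau(g,x)$ preserves the measure of $Z$, and $c=\delta b$ for some $b\in C^{n-1}(X\times Z)$.

*Proof.* Let $\Omega$ be the space of infinite locally finite subsets of $G\times\mathbb R$. Give it the law of the Poisson process whose intensity is left Haar measure times Lebesgue measure. Left translation makes $\Omega$ a $G$-space.

Choose a Borel enumeration $\Lambda=\{\lambda_i(\Lambda)\}_{i\ge0}$ without repetitions. Let $s_i(\Lambda)\in G$ be the first coordinate of $\lambda_i(\Lambda)$. The equation
$$g\lambda_i(\Lambda)=\lambda_{\pi(g,\Lambda)i}(g\Lambda)$$
defines a Borel cocycle $\pi$ with values in the permutations of $\mathbb N$.

Let $\tilde X$ be the set of triples $(x,\Lambda,\beta)$ in which $\beta:\mathbb N^n\to\mathbb T$ satisfies
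$$\delta\beta(i_0,\dots,i_n)=c\big(x;s_{i_0}(\Lambda),\dots,s_{i_n}(\Lambda)\big).$$
Since $c$ is invariant, $G$ acts on $\tilde X$ by
$$g(x,\Lambda,\beta)=\big(gx,\ g\Lambda,\ \beta\circ\pi(g,\Lambda)^{-1}\big),$$
where the permutation acts in each variable.

Since $\delta c=0$, one solution is $\beta^0(i_1,\dots,i_n)=c(x;s_0,s_{i_1},\dots,s_{i_n})$. Subtracting it identifies $\tilde X$ with $X\times\Omega\times D$, where
$$D=\{\beta\in\mathbb T^{\mathbb N^n}:\delta\beta=0\}$$
is a compact metrizable group. For fixed $(g,x,\Lambda)$, the action on $D$ is a continuous automorphism followed by a translation. It therefore preserves Haar measure. We take $Z=\Omega\times D$ with the product measure.

It remains to construct $b$. For $g\in G$, put
$$r_\Lambda(g)=\pi(g,g^{-1}\Lambda)\,0\in\mathbb N,\qquad \bar g=s_{r_\Lambda(g)}(\Lambda)\in G.$$
The cocycle identity gives $r_{h\Lambda}(hg)=\pi(h,\Lambda)r_\Lambda(g)$. Hence $(\Lambda,g)\mapsto\bar g$ is equivariant. So
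$$\begin{aligned}b(x,\Lambda,\beta;g_0,\dots,g_{n-1})={}&\beta\big(r_\Lambda(g_0),\dots,r_\Lambda(g_{n-1})\big)\\&-\sum_{j=0}^{n-1}(-1)^jc(x;g_0,\dots,g_j,\bar g_j,\dots,\bar g_{n-1})\end{aligned}$$
is Borel and invariant.

The coboundary of the first term is $\bar c:=c(x;\bar g_0,\dots,\bar g_n)$. The sum is the usual prism operator applied to the cocycle $c$, so its coboundary is $\bar c-c$. Thus $\delta b=c$. ∎

We apply the lemma twice. First, take $X$ to be a point and use the cocycle $\nu$ defined by
$$\mathrm e(\nu(g_0,g_1,g_2,g_3))=\omega(g_0^{-1}g_1,\,g_1^{-1}g_2,\,g_2^{-1}g_3).$$
This gives a $G$-space $Y$ and $b\in C^2(Y)$ with $\delta b=\nu$.

Second, $b(y;\cdot)-b(y';\cdot)$ is a 2-cocycle over $Y\times Y$. So we obtain $Z$, $\tau$ and $a\in C^1(Y\times Y\times Z)$ with
$$\delta a(y,y',z;\cdot)=b(y;\cdot)-b(y';\cdot).$$

We now adapt Wassermann's construction for compact groups, as presented in [Ni, §2.1]. Give $\Sigma=(Y\times Z)^{\mathbb Z}$ the product measure and the action
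$$g\,(y_k,z_k)_k=\big(gy_k,\ \tau(g,y_k,y_{k+1})z_k\big)_k.$$
By Fubini's theorem, this action preserves the measure. It commutes with the shift $S$ given by $(S\xi)_k=\xi_{k+1}$. Since $S$ is a nontrivial Bernoulli shift,
$$L^\infty(\Sigma)\rtimes\mathbb Z\cong R.$$
Let $V$ be the canonical unitary with $VfV^*=f\circ S$, and write $\sigma_gf=f\circ g^{-1}$.

Define unitaries in $L^\infty(\Sigma)$ by
$$u(g,h)=\mathrm e\big(b(y_0;1,g,gh)\big),\qquad v_g=\mathrm e\big(a(y_0,y_1,z_0;1,g)\big).$$
Evaluating $\delta b$ at $(1,g,gh,ghk)$ and $\delta a$ at $(1,g,gh)$, and using invariance, gives
$$\sigma_g(u(h,k))\,u(g,hk)=\omega(g,h,k)\,u(g,h)\,u(gh,k),\tag{7}$$
$$\sigma_g(v_h)\,v_g=u(g,h)\,(u(g,h)\circ S)^*\,v_{gh}.\tag{8}$$

The formulas $\alpha_g(f)=\sigma_gf$ and $\alpha_g(V)=v_gV$ define a trace-preserving $*$-automorphism of the algebraic crossed product, and hence an automorphism of $R$. By (8),
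$$\alpha_g\alpha_h(V)=\sigma_g(v_h)v_gV=u(g,h)\,v_{gh}V\,u(g,h)^*.$$
On $L^\infty(\Sigma)$, both $\alpha_g\alpha_h$ and $\operatorname{Ad}u(g,h)\,\alpha_{gh}$ equal $\sigma_{gh}$. Together with (7), this proves (2).

By Fubini's theorem, $\sigma_gf$, $v_g$ and $u(g,h)$ are Borel $L^2$-valued functions of the group variables. So $\alpha$ and $u$ are Borel.

Finally, $G$ has a continuous action $\gamma$ on $R$ with $\gamma_g$ outer for all $g\ne1$ [Bl]. A tensor product of automorphisms of factors is outer if one of them is [Ka]. Replacing $(\alpha,u)$ by $(\alpha\otimes\gamma\otimes\mathrm{id},\,u\otimes1\otimes1)$ on $R\bar\otimes R\bar\otimes A\cong A$ proves Theorem 5. ∎

## 7. Proof of Theorem 4

We must turn Borel data into continuous data. We use two standard facts about Polish groups: Borel homomorphisms are continuous, and continuous surjective homomorphisms are open. The next lemma goes back to Mackey and Brown [Bro]; we include a proof.

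**Lemma 10.** Let $1\to N\to E\xrightarrow{q}G\to1$ be an extension of abstract groups, with $N$ Polish and $G$ second countable locally compact. Let $s$ be a section for which the $N$-valued maps
$$(g,n)\mapsto s(g)ns(g)^{-1},\qquad(g,h)\mapsto s(g)s(h)s(gh)^{-1}$$
are Borel. Then $E$ has a Polish group topology such that $q$ is continuous, $N$ has its given topology, and $(n,g)\mapsto ns(g)$ is a Borel isomorphism.

*Proof.* Give $E$ the Borel structure of $N\times G$. Its group operations are then Borel. In particular, each element acts continuously on $N$ by conjugation.

Let $L^0(G,N)$ be the Polish group of classes of measurable maps, with local convergence in Haar measure. Form the Polish group $G\ltimes L^0(G,N)$ with product $(g,f)(g',f')=(gg',f(g'\cdot)f')$. Put
$$f_e(x)=s(q(e)x)^{-1}\,e\,s(x).$$
Then $e\mapsto(q(e),f_e)$ is an injective Borel homomorphism into this group.

A pair $(g,f)$ lies in the image exactly when $s(gx)f(x)s(x)^{-1}$ is almost everywhere constant. By Fubini's theorem, this means that its values at $x$ and $xy$ agree for almost all $(x,y)$. With $c(x,y)=s(xy)^{-1}s(x)s(y)$, the condition becomes
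$$c(gx,y)\,s(y)^{-1}f(x)s(y)=f(xy)\,c(x,y)\quad\text{almost everywhere}.$$
Both sides depend continuously on $(g,f)$ as elements of $L^0(G\times G,N)$. This follows from continuity of translation and by passing to almost everywhere convergent subsequences.

So the image is closed, and we transport its topology to $E$. The remaining claims follow because a Borel bijection of standard Borel spaces is a Borel isomorphism. ∎

Call a group *locally contractible* if each neighbourhood of $1$ contains a neighbourhood of $1$ that contracts inside it. For $A=R_\infty$, the group $U(A)$ has this property, by (6) and compactness of $[0,1]$.

If $\varphi$ is a normal state, then $[w]\mapsto w|\varphi(w)|/\varphi(w)$ is a local section of $U(A)\to U(A)/\mathbb T$. So $U(A)/\mathbb T$ is locally contractible too.

**Lemma 11.** Let $p:E\to K$ be a continuous surjective homomorphism of Polish groups with locally contractible kernel. Every continuous map $f$ from a finite-dimensional manifold to $K$ lifts locally to $E$.

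*Proof.* We use Michael's theorem [Mic, Theorem 1.2]. It applies to a lower semicontinuous map from a paracompact space of dimension at most $n+1$ to an equi-$LC^n$ family of nonempty closed subsets of a complete metric space. It states that such a map has continuous selections near each point.

Since $p$ is open, $x\mapsto p^{-1}(f(x))$ is lower semicontinuous. Its values are cosets of $N=\ker p$.

Given a neighbourhood $W$ of $1$, choose a neighbourhood $W'\subset W$ such that $N\cap W'^{-1}W'$ contracts inside $N\cap W$. For $y\in E$ and $e\in yW'$, the set $eN\cap yW'$ then contracts inside $eN\cap yW^2$. So the cosets are equi-$LC^n$ for every $n$. ∎

To define the class of a Polish circle extension, choose a Borel section $s:G\to K$. Choose a Borel map $\eta:G^2\to H$ with $s(g)s(h)=t(\eta(g,h))s(gh)$. The class is represented by the cocycle $\omega$ in
$${}^{s(g)}\eta(h,k)\,\eta(g,hk)=\omega(g,h,k)\,\eta(g,h)\,\eta(gh,k).\tag{9}$$

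**Part 1.** Given $\omega$, take $(\alpha,u)$ on $A=R_\infty$ from Theorem 5. Put
$$E=\{(g,\theta)\in G\times\operatorname{Aut}A:\ \theta\in\operatorname{Inn}(A)\,\alpha_g\}.$$
This is an extension of $G$ by $U(A)/\mathbb T$, with section $g\mapsto(g,\alpha_g)$. Lemma 10 makes $E$ Polish, and Lemma 11 gives local sections of $E\to G$. The projection $\rho_0:E\to\operatorname{Aut}A$ is Borel, hence continuous.

Thus $\mathcal G_\omega=(U(A)\to E)$, with $E$ acting through $\rho_0$, is a Polish circle extension. Its class is $[\omega]$ by (2). The pair $(\rho_0,\mathrm{id})$ is a faithful stringor representation.

Now let $G$ be compact and $\ell\in H^4(BG;\mathbb Z)$. The Bockstein map $H^3(G,\mathbb T)\to H^4(G,\mathbb Z)$ is bijective. There is also an isomorphism $H^4(G,\mathbb Z)\cong H^4(BG;\mathbb Z)$, which is natural for Lie groups and is the usual one for discrete groups [Wi]. Choose $\omega$ corresponding to $\ell$, and let $\ell'$ be the level of $\mathcal G_\omega$.

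Let $\Gamma\subset G$ be a countable subgroup with the discrete topology. For a $\Gamma$-bundle we may take $k_{ij}=(g_{ij},\alpha_{g_{ij}})$ and $h_{ijk}=u(g_{ij},g_{jk})$ in (3). This gives $c_{ijkl}=\omega(g_{ij},g_{jk},g_{kl})$. So $\ell$ and $\ell'$ agree on $B\Gamma$, with compatible sign conventions.

Suppose $\ell\ne\ell'$. Since $H^4(BG;\mathbb Z)$ is finitely generated, $\ell-\ell'$ is nonzero modulo some $n$. It therefore pairs nontrivially with a class in $H_4(BG;\mathbb Z/n)$.

By Milnor [Mil], $H_4(BG^\delta;\mathbb Z/n)\to H_4(BG;\mathbb Z/n)$ is surjective, where $G^\delta$ is $G$ made discrete. Every homology class of $BG^\delta$ comes from a finitely generated subgroup. This contradicts the agreement on every $B\Gamma$. Hence $\ell'=\ell$.

**Part 2.** Choose $s,\eta,\omega$ as in (9). Take $(\alpha,u)$ from Theorem 5 for this same cocycle $\omega$. Put
$$N=(H\times U(A))/\{(z,z):z\in\mathbb T\}.$$
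The pairs $(s(g),\alpha_g)$ act on $N$. By (2) and (9), the elements $[\eta(g,h),u(g,h)]$ form a factor set, because the defect $(\omega,\omega)$ is trivial in $N$.

Let $E$ be the resulting extension of $G$ by $N$, with section $\tilde s$. Give it the topology of Lemma 10. The formulas
$$p\big([h,w]\,\tilde s(g)\big)=t(h)s(g),\qquad\rho_0\big([h,w]\,\tilde s(g)\big)=\operatorname{Ad}(w)\alpha_g$$
define homomorphisms $p:E\to K$ and $\rho_0:E\to\operatorname{Aut}A$. They are Borel, hence continuous.

Let $E$ act on $H\times U(A)$ through $(p,\rho_0)$. This action covers conjugation on $N$, and $[h,w]$ acts as conjugation by $(h,w)$. So
$$\mathcal G'=(H\times U(A)\to E)$$
is a topological crossed module. Its kernel is $\mathbb T$, on which $E$ acts trivially, and its cokernel is $G$.

Normalizing $\varphi(w)>0$ gives local sections of $H\times U(A)\to N$. The map $p$ is surjective with kernel $U(A)$. By Lemma 11, local sections of $K\to G$ lift locally to sections of $E\to G$. Thus $\mathcal G'$ is a circle extension.

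The two projections give a morphism $\mathcal G'\to\mathcal G$ and a faithful stringor representation $\rho$. The first is the identity on $\mathbb T$ and $G$. Lemma 6 and Theorem 2 now give
$$\mathrm{Str}_{\mathcal G}(P)\simeq\mathrm{Str}_{\mathcal G'}(P)\simeq\mathrm{Mark}_\rho(P).\qquad∎$$

## References

- [BK] M. Bischoff, P. Karmakar, *Anomalies for compact simple Lie groups via G-kernels for loop group nets*, arXiv:2610.23321.
- [Bl] R. Blattner, *Automorphic group representations*, Pacific J. Math. 8 (1958).
- [Bre] L. Breen, *On the classification of 2-gerbes and 2-stacks*, Astérisque 225 (1994).
- [Bro] L. G. Brown, *Extensions of topological groups*, Pacific J. Math. 39 (1971).
- [DD] J. Dixmier, A. Douady, *Champs continus d'espaces hilbertiens et de C\*-algèbres*, Bull. Soc. Math. France 91 (1963).
- [DH] C. Douglas, A. Henriques, *Topological modular forms and conformal nets*, Proc. Sympos. Pure Math. 83 (2011).
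- [Do] A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963).
- [He] A. Henriques, *A K(ℤ,4) in nature*, MSRI lecture notes (joint work with A. Bartels and C. Douglas).
- [Jo] V. Jones, *An invariant for group actions*, Lecture Notes in Math. 725 (1979).
- [Ka] R. Kallman, *A generalization of free action*, Duke Math. J. 36 (1969).
- [KLW] P. Kristel, M. Ludewig, K. Waldorf, *The stringor bundle*, arXiv:2206.09797.
- [KLW2] P. Kristel, M. Ludewig, K. Waldorf, *A representation of the string 2-group*, arXiv:2308.05139.
- [KM] C. Kottke, R. Melrose, *Equivalence of string and fusion loop-spin structures*, arXiv:1309.0210.
- [Lu] M. Ludewig, *The spinor bundle on loop space*, arXiv:2305.12521.
- [Mic] E. Michael, *Continuous selections II*, Ann. of Math. 64 (1956).
- [Mil] J. Milnor, *On the homology of Lie groups made discrete*, Comment. Math. Helv. 58 (1983).
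- [Ni] T. Nishihara, *Compact group Rohlin actions and G-kernels on von Neumann algebras*, arXiv:2601.22941.
- [NW] T. Nikolaus, K. Waldorf, *Lifting problems and transgression for non-abelian gerbes*, Adv. Math. 242 (2013).
- [Oz] N. Ozawa, *Contractibility of the automorphism group of a von Neumann algebra*, arXiv:2412.17564.
- [Pl] R. Plymen, *Strong Morita equivalence, spinors and symplectic spinors*, J. Operator Theory 16 (1986).
- [Su] C. Sutherland, *Cohomology and extensions of von Neumann algebras I, II*, Publ. RIMS 16 (1980).
- [Wa] K. Waldorf, *String geometry vs. spin geometry on loop spaces*, arXiv:1403.5656.
- [Wi] D. Wigner, *Algebraic cohomology of topological groups*, Trans. Amer. Math. Soc. 178 (1973).
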